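\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The log-Sobolev inequality and Lyapunov condition without symmetry]
{The log-Sobolev inequality and Lyapunov condition: non-symmetric diffusions and optimal constants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For symmetric diffusions with curvature bounded from below, the log-Sobolev inequality (LSI) is equivalent to a quadratic Lyapunov condition, by results of Cattiaux-Guillin-Wu \cite{CGW} and Liu \cite{Liu}. We prove that the symmetry is not needed: the equivalence holds for every diffusion $\Delta+Z$ on a complete Riemannian manifold with $\Ric-\nabla Z$ bounded from below. The log-Sobolev constant is controlled by the curvature bound and the two Lyapunov constants alone.

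We also ask how large this constant can be. For symmetric diffusions we find the answer up to a universal factor. Without symmetry a new exponential factor appears. We find the order of the exponent for all values of the parameters, and its exact asymptotics in the two limiting regimes.
\end{abstract}

\maketitle

\allowdisplaybreaks

\section{Introduction}
\label{Intro}

The purpose of this paper is to remove the symmetry assumption from the equivalence between the log-Sobolev inequality (LSI) and the quadratic Lyapunov condition, and to determine what log-Sobolev constant this condition guarantees.

Throughout, $E$ is a complete connected Riemannian manifold with distance $d$, $Z$ is a $C^1$ vector field, $X_t$ is the diffusion generated by $\LL=\Delta+Z$, and $P_t$ is its semigroup. We fix $x_0\in E$ and put $d_0=d(x_0,\cdot)$. The diffusion is called \emph{symmetric} if $Z=-\nabla V$, where $V\in C^2(E)$ and $e^{-V}\dd x$ is a probability measure. For a general $Z$ there is no formula for an invariant probability measure $\mu$. We shall use the standard consequences of ellipticity: if $\mu$ exists, then it is unique and equivalent to the volume measure, and $X_t$ almost surely hits every non-empty open set from every starting point.

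Write $\mu f=\int f\dd\mu$ and $\cE[f]=\mu|\nabla f|^2$. We say that $\mu$ satisfies the LSI with constant $C$ if, for all bounded Lipschitz functions $f$,
\begin{equation}\label{eqLSI}
 \Ent(f^2):=\mu(f^2\log f^2)-\mu f^2\log\mu f^2\le C\,\cE[f].
\end{equation}
The curvature condition, with a constant $K\ge0$, reads
\begin{equation}\label{eqCurv}
 \Ric(v,v)-\langle\nabla_vZ,v\rangle\ge-K|v|^2,\qquad v\in TE.
\end{equation}
It rules out explosion, and in the symmetric case it means $\Ric+\Hess(V)\ge-K$. The Lyapunov condition, with constants $b,c>0$, asks for a function $W\in C^2(E)$ such that
\begin{equation}\label{eqLya}
 W\ge1,\qquad \LL W\le(-c\,d_0^2+b)\,W.
\end{equation}

Conditions of this kind go back to Cattiaux-Guillin-Wang-Wu \cite{CGWW}. In the symmetric case, Cattiaux-Guillin-Wu \cite{CGW} deduced the LSI from \eqref{eqCurv} and \eqref{eqLya}. Liu \cite{Liu} found a heat flow proof and established the converse, so that the two properties are equivalent under \eqref{eqCurv}. Cattiaux-Guillin \cite{CG} then showed that the LSI yields a Lyapunov function for non-symmetric diffusions on Euclidean domains as well, but obtained the implication from \eqref{eqLya} to the LSI only under symmetry. The obstacle is that the known proofs integrate by parts to turn \eqref{eqLya} into
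\begin{equation}\label{eqHardy}
 \mu(d_0^2f^2)\le\frac1c\,\cE[f]+\frac bc\,\mu f^2,
\end{equation}
and this step is not available for a general $Z$. Yet it is precisely when $\mu$ is unknown that a criterion on the generator is most useful.

Our first theorem supplies the missing implication. Set
\[
 R=\sqrt{\frac bc},\qquad \ell=\frac bc+\frac1{\sqrt c},\qquad
 \kappa_1=\frac{Kb}{2c},\qquad \kappa_2=\frac{K^2}{c}.
\]
Below, $A$ denotes a universal positive constant and $A_\eps$ a positive constant depending only on $\eps$. Their values may change from line to line.

\begin{theorem}\label{thmMain}
Assume \eqref{eqCurv} and \eqref{eqLya}. Then $P_t$ has an invariant probability measure $\mu$, and $\mu$ satisfies the LSI. For every $\eps\in(0,1)$, one can take
\begin{equation}\label{eqMain}
 C=A_\eps\,\ell\,\exp\Big(\min\big\{(1+\eps)\kappa_1+A_\eps\kappa_2,\ \ A_\eps\kappa_1+(1+\eps)\kappa_2\big\}\Big).
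\end{equation}
\end{theorem}

The bound involves neither the dimension, nor the function $W$, nor a spectral gap. The next statement is the manifold version of the converse results in \cite{Liu,CG}. We include a short proof for completeness.

\begin{theorem}\label{thmConverse}
If $P_t$ has an invariant probability measure satisfying \eqref{eqLSI}, then for every $c\in(0,C^{-2})$ there are $b>0$ and $W$ satisfying \eqref{eqLya}.
\end{theorem}

\begin{corollary}\label{corEquiv}
Under \eqref{eqCurv}, the Lyapunov condition \eqref{eqLya} holds for some $b,c,W$ if and only if $P_t$ has an invariant probability measure satisfying the LSI.
\end{corollary}

If $\mu$ is known to exist, as in \cite{Liu}, then $W\ge1$ may be relaxed to $W>0$, see Lemma \ref{lemMin}. For an example, let $E=\mathbb R^n$, $\nabla Z\le K$ and $\langle Z(x),x\rangle\le\beta-m|x|^2$ with $m,\beta>0$. Then $W=e^{m|x|^2/4}$ satisfies \eqref{eqLya} with $c=m^2/4$ and $b=m(n+\beta)/2$. So the LSI holds however small $m$ is.

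For symmetric diffusions the constant can be improved. Put
\[
 \Theta(K,b,c)=\frac Kc+\frac1{\sqrt c}+\frac bc\cdot\frac{e^{Kb/(2c)}}{(1+Kb/c)^{3/2}}.
\]

\begin{theorem}\label{thmSym}
If the diffusion is symmetric and \eqref{eqCurv}, \eqref{eqLya} hold, then the LSI holds with $C=A\,\Theta(K,b,c)$.
\end{theorem}

The proof uses the Lyapunov condition only through \eqref{eqHardy}, so it also covers the distributional Lyapunov functions of \cite{Liu}. To discuss optimality, let $\mathbf C(K,b,c)$ be the supremum of the best constant in \eqref{eqLSI} over all $(E,Z,x_0)$ satisfying \eqref{eqCurv} and \eqref{eqLya}. Let $\mathbf C_{\rm sym}(K,b,c)$ be the same supremum over symmetric diffusions.

\begin{theorem}\label{thmSharp}
For all $K\ge0$, $b,c>0$ and $\eps\in(0,1)$,
\begin{align}
 \mathbf C_{\rm sym}(K,b,c)&\ge A^{-1}\,\Theta(K,b,c),\label{eqLowSym}\\
 \mathbf C(K,b,c)&\ge A_\eps^{-1}\,\ell\,\exp\big((1-\eps)\max\{\kappa_1,\kappa_2\}\big).\label{eqLow}
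\end{align}
\end{theorem}

Thus $\mathbf C_{\rm sym}$ equals $\Theta$ up to a universal factor. As $\kappa:=\max\{\kappa_1,\kappa_2\}\to\infty$, the quantity $\log(\mathbf C/\ell)$ is always of order $\kappa$, and it is $(1+o(1))\kappa$ when $b/K$ tends to $0$ or to $\infty$. In particular, the dependence on $K^2/c$ is polynomial with symmetry and exponential without it. We do not determine the exact coefficient in the exponent of $\mathbf C$ when $b$ and $K$ are comparable.

Let us compare these statements with related work. Wang's Harnack inequality \cite{Wang97} leads to the LSI under \eqref{eqCurv} when $\mu e^{\delta d_0^2}<\infty$ for some $\delta>K/2$, see \cite{Wang01} and, for non-symmetric diffusions, \cite{RW}. In the example above, this approach requires $m>K$. Monmarch\'e-Wang \cite{MW} proved LSIs for non-equilibrium steady states by perturbation, or for drifts that contract pairs of distant points. Contraction at large distances is also the hypothesis of \cite{HKMR} for kinetic equations and of \cite{Lu} for the transition laws of gradient diffusions. Theorem \ref{thmMain} needs no such contraction. As for constants in the symmetric case, the explicit bounds of \cite{Liu} and Menz-Schlichting \cite{MS} take the spectral gap as an additional input. Under a diameter bound instead of \eqref{eqLya}, the optimal constant was found up to a numerical factor by Calderon \cite{Cal} through Klartag's localization \cite{Kl}, which we use too. Finally, our proof of Theorem \ref{thmMain} regards $\mu$ as a mixture of transition laws, in the spirit of \cite{Wang97,CCN}. Its main new ingredient is a moment estimate for the stationary process conditioned on its future, which replaces \eqref{eqHardy}.

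Sections \ref{secMain}--\ref{secSharp} prove the four theorems in the order stated. We often use the following scaling. Multiplying the metric tensor by $\lambda$ and dividing $Z$ by $\lambda$ turns $(K,b,c,C)$ into $(K/\lambda,b/\lambda,c/\lambda^2,\lambda C)$.

\section{Proof of Theorem \ref{thmMain}}
\label{secMain}

We begin with two known facts. For $t>0$ put
\[
 k_t=\frac{K}{2(1-e^{-2Kt})},\qquad \sigma_t=\frac{2(e^{2Kt}-1)}K,
\]
with the limiting values if $K=0$. Note that $k_t$ decreases and $\sigma_t$ increases in $t$.

\begin{lemma}\label{lemCurv}
Assume \eqref{eqCurv} and let $t>0$.
\begin{enumerate}
\item For bounded Lipschitz $f$,
\begin{equation}\label{eqLocal}
 P_t(f^2\log f^2)-P_tf^2\log P_tf^2\le\sigma_tP_t|\nabla f|^2.
\end{equation}
\item For measurable $f\ge0$, $p>1$ and $x,y\in E$,
\begin{equation}\label{eqHarnack}
 (P_tf)^p(x)\le P_tf^p(y)\exp\Big(\frac p{p-1}k_td^2(x,y)\Big).
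\end{equation}
\item If $B$ is a Borel set of positive volume, then $\psi=\sqrt{\log(1/P_t\mathbf 1_B)}$ is Lipschitz with constant $\sqrt{k_t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2), see \cite[Section 2.3]{Wang-book}, where no symmetry is assumed. Taking $f=\mathbf 1_B$ in \eqref{eqHarnack} gives $\psi^2(y)\le p\,\psi^2(x)+\frac p{p-1}k_td^2(x,y)$. The infimum of the right side over $p>1$ is $(\psi(x)+\sqrt{k_t}\,d(x,y))^2$.
\end{proof}

The second fact is the measure-capacity criterion, see \cite{BR} and \cite[Chapter 8]{BGL}. Call $f$ \emph{admissible} if it is Lipschitz, takes values in $[0,1]$, and satisfies $\mu(f=0)\ge\frac12$ and $\mu(f=1)>0$.

\begin{lemma}\label{lemCap}
Suppose that $a\log\frac1a\le C_*\cE[f]$ for every admissible $f$, where $a=\mu(f=1)$. Then the LSI holds with $C=96C_*$.
\end{lemma}

\begin{proof}
Let $g\ge0$ be bounded and Lipschitz with $\mu(g=0)\ge\frac12$ and $\mu g^2=1$. For $j\in\mathbb Z$ put $a_j=\mu(g\ge2^j)\le\min\{4^{-j},\frac12\}$. On $\{2^j\le g<2^{j+1}\}$ we have $\log g^2+2\le6\log(1/a_j)$. Applying the hypothesis to $\min\{(2^{1-j}g-1)_+,1\}$ gives
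\[
 \Ent(g^2)+2\mu g^2\le24\sum_j4^ja_j\log\frac1{a_j}
 \le96C_*\sum_j\int_{\{2^{j-1}<g<2^j\}}|\nabla g|^2\dd\mu\le96C_*\cE[g].
\]
Now let $f$ have median $m$. Rothaus' lemma \cite[Lemma 5.1.4]{BGL} says that $\Ent(f^2)\le\Ent((f-m)^2)+2\mu(f-m)^2$. Since $\Ent$ is subadditive, it remains to apply the above estimate to multiples of $(f-m)_+$ and $(f-m)_-$.
\end{proof}

We turn to the Lyapunov condition. Put $S_t=\int_0^t(c\,d_0^2(X_s)-b)\,\dd s$. For $0<\theta\le1$, concavity gives
\begin{equation}\label{eqPower}
 \LL W^\theta\le\theta(-c\,d_0^2+b)W^\theta.
\end{equation}
So $e^{\theta S_t}W^\theta(X_t)$ is a positive supermartingale, and
\begin{equation}\label{eqFK}
 \EE_x\big[e^{\theta S_t}W^\theta(X_t)\big]\le W^\theta(x).
\end{equation}

\begin{lemma}\label{lemMin}
Under \eqref{eqCurv} and \eqref{eqLya}, an invariant probability measure exists. Whenever such a measure exists, every positive $W\in C^2(E)$ with $\LL W\le(-c\,d_0^2+b)W$ attains its minimum at a point $x_1$ with $d_0(x_1)\le R$.
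\end{lemma}

\begin{proof}
By \eqref{eqFK} and Jensen's inequality, $\EE_xS_t\le\log W(x)$. Hence $\frac1t\int_0^tP_sd_0^2(x)\,\dd s$ is bounded for $t\ge1$, and the Krylov-Bogoliubov theorem gives the first claim. For the second, let $r>R$. The hitting time $\zeta$ of the compact set $\{d_0\le r\}$ is almost surely finite, and $W(X_{t\wedge\zeta})$ is a positive supermartingale. Thus $W\ge\min_{\{d_0\le r\}}W$ on $E$. Let $r\downarrow R$.
\end{proof}

For the rest of this section we assume \eqref{eqCurv} and \eqref{eqLya}, and we normalize $W(x_1)=1$. We fix $\tau>0$ and $\theta\in(0,1)$, and write $k=k_\tau$. The next lemma is the reason why $W$ does not appear in \eqref{eqMain}.

\begin{lemma}\label{lemW}
We have $\displaystyle\log\mu W^\theta\le\theta\Big(2b\tau+\frac{6kR^2}{1-\theta}\Big)$.
\end{lemma}

\begin{proof}
Put $G=W^\theta$. By \eqref{eqPower}, $\LL G\le-G+M_0$ for some constant $M_0$, so $P_tG\le e^{-t}G+M_0$. Invariance gives $\mu(G\wedge n)\le\mu((e^{-t}G+M_0)\wedge n)$. Letting $t\to\infty$ and then $n\to\infty$, we get $\mu G\le M_0<\infty$.

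Let $\mathbb Q$ have density $G(X_{2\tau})/\mu G$ with respect to the law $\mathbb P_\mu$ of the stationary process. Under $\mathbb Q$, the law of $X_{2\tau-s}$ is $\nu_s=(P_sG/\mu G)\,\mu$. Integrating \eqref{eqFK} against $\mu$ gives $\EE_{\mathbb Q}e^{\theta S_{2\tau}}\le1$. Hence $\EE_{\mathbb Q}S_{2\tau}\le0$, that is,
\[
 \int_0^{2\tau}\nu_s(d_0^2)\,\dd s\le2\tau R^2.
\]
Choose $s\in[\tau,2\tau]$ with $\nu_s(d_0^2)\le2R^2$. Then $\nu_s(d^2(x_1,\cdot))\le(1+\sqrt2)^2R^2\le6R^2$.

Since $S_s\ge-bs$, \eqref{eqFK} gives $P_sW(x_1)\le e^{2b\tau}$. So \eqref{eqHarnack} with $p=1/\theta$ yields
\[
 \log P_sG\le\theta\Big(2b\tau+\frac k{1-\theta}\,d^2(x_1,\cdot)\Big).
\]
Integrate this against $\nu_s$. The left side is then at least $\log\mu G$, because the relative entropy of $\nu_s$ with respect to $\mu$ is non-negative.
\end{proof}

Now set
\[
 T=\frac k{c\,\theta^2},\qquad
 M=1+kR^2\Big(1+\frac{6\theta^2}{1-\theta}\Big)+2\theta^2b\tau,\qquad
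 N=\frac8{(1-\sqrt\theta)^2}.
\]
For a Borel set $B$ with $\mu(B)>0$, let $\nu_s^B$ be the probability measure $(P_s\mathbf 1_B/\mu(B))\,\mu$.

\begin{lemma}\label{lemBack}
We have $\displaystyle\frac kT\int_\tau^{\tau+T}\nu_s^B(d_0^2)\,\dd s\le M-1+\theta\log\frac1{\mu(B)}$.
\end{lemma}

\begin{proof}
Condition the stationary process on $\{X_{\tau+T}\in B\}$. Then $X_t$ has law $\nu^B_{\tau+T-t}$. By Jensen's inequality, \eqref{eqFK} and $W\ge1$,
\[
 \theta c\int_\tau^{\tau+T}\big(\nu_s^B(d_0^2)-R^2\big)\dd s
 =\EE_\mu\big[\theta S_T\,\big|\,X_{\tau+T}\in B\big]
 \le\log\frac{\EE_\mu e^{\theta S_T}}{\mu(B)}\le\log\frac{\mu W^\theta}{\mu(B)}.
\]
Multiply by $k/(\theta cT)=\theta$ and use Lemma \ref{lemW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
We check the criterion of Lemma \ref{lemCap}, and then choose $\tau$ and $\theta$. Let $f$ be admissible, and put
\[
 B_0=\{f=0\},\quad B_1=\{f=1\},\quad a=\mu(B_1),\quad H=\log\frac1a,\quad
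 \Lambda=\frac{4\sigma_{\tau+T}\,\cE[f]}a.
\]

{\bf Step 1}. By Lemma \ref{lemBack} and the concavity of the square root, there is $s\in[\tau,\tau+T]$ such that $\nu_0=\nu_s^{B_0}$ and $\nu_1=\nu_s^{B_1}$ satisfy
\begin{equation}\label{eqD}
 D:=\sqrt{k\,\nu_1(d_0^2)}+\sqrt{k\,\nu_0(d_0^2)}\le\sqrt{M+\theta H}+\sqrt M.
\end{equation}
By the triangle inequality, the norm of $\sqrt k\,d(x,y)$ in $L^2(\nu_1\otimes\nu_0)$ is at most $D$.

Put $q=P_s\mathbf 1_{\{f>1/2\}}$, so that $0<q<1$. For a probability measure $\nu$ and a function $g$ vanishing outside a set $B$, Jensen's inequality gives
\begin{equation}\label{eqSupp}
 \Ent_\nu(g^2)\ge\nu(g^2)\log\frac1{\nu(B)}.
\end{equation}
We combine this with \eqref{eqLocal} for $g=(2f-1)_+$ and for $g=(1-2f)_+$. Adding the two inequalities gives
\[
 P_s\mathbf 1_{B_1}\log\frac1q+P_s\mathbf 1_{B_0}\log\frac1{1-q}\le4\sigma_sP_s|\nabla f|^2.
\]
Integrate against $\mu$, and use $\log\frac1{1-q}\ge q$ and $\mu(B_0)\ge\frac12$. We obtain
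\begin{equation}\label{eqKey}
 \nu_1\Big(\log\frac1q\Big)+\frac1{2a}\,\nu_0(q)\le\Lambda.
\end{equation}

{\bf Step 2}. We draw two conclusions from \eqref{eqKey}. First, let $\psi=\sqrt{\log(1/q)}$. Then $\nu_1(\psi^2)\le\Lambda$, while Jensen's inequality gives
\[
 \nu_0(\psi^2)\ge-\log\nu_0(q)\ge H-\log(2\Lambda)\ge H-\Lambda.
\]
Since $\psi$ is $\sqrt k$-Lipschitz, $\|\psi\|_{L^2(\nu_0)}\le\|\psi\|_{L^2(\nu_1)}+D$. Hence
\[
 \sqrt H\le2\sqrt\Lambda+D\le2\sqrt\Lambda+2\sqrt M+\sqrt{\theta H},
\]
which implies
\begin{equation}\label{eqDefective}
 H\le N(\Lambda+M).
\end{equation}

Second, let $z$ be a midpoint of $x$ and $y$. One of $q(z)$ and $1-q(z)$ is at least $\frac12$. Applying Lemma \ref{lemCurv}(3) to the corresponding set, we find
\[
 1-q(x)+q(y)\ge\exp\Big(-\big(1+\tfrac12\sqrt k\,d(x,y)\big)^2\Big).
\]
Integrate against $\nu_1(\dd x)\nu_0(\dd y)$. Since $1-q\le\log(1/q)$ and $2a\le1$, \eqref{eqKey} and Jensen's inequality yield
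\begin{equation}\label{eqOverlap}
 \Lambda\ge\exp\big(-(1+D/2)^2\big).
\end{equation}

If $\Lambda\ge1$, then $H\le2NM\Lambda$ by \eqref{eqDefective}. If $\Lambda<1$, then $H\le2NM$. In that case \eqref{eqD} gives $D/2\le\sqrt{(1+2\theta N)M}$, and \eqref{eqOverlap} bounds $\Lambda$ from below. In both cases
\[
 H\le2NM\Lambda\exp\Big(\big(1+\sqrt{(1+2\theta N)M}\big)^2\Big).
\]
By Lemma \ref{lemCap}, the LSI holds with
\begin{equation}\label{eqExplicit}
 C=768\,NM\,\sigma_{\tau+T}\exp\Big(\big(1+\sqrt{(1+2\theta N)M}\big)^2\Big).
\end{equation}

{\bf Step 3}. It remains to derive \eqref{eqMain}. If $K<1/\ell$, we replace $K$ by $1/\ell$, after which $\kappa_1,\kappa_2\le1$. So it suffices to prove \eqref{eqMain} for $K>0$ with the prefactor $1/K$ in place of $\ell$. If $c>K^2$, we replace $W$ by $W^{K^2/c}$. By \eqref{eqPower}, this keeps $R$ and $\kappa_1$ and makes $\kappa_2=1$. Hence we may assume $c\le K^2$, that is, $b\le K^2R^2$.

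Let $\eta=\eps/10$ and $\tau=\frac1{2K}\log(1+1/\eta)$, so that $k=(1+\eta)K/2$. Then
\begin{align*}
 M&\le1+\kappa_1\Big[(1+\eta)\Big(1+\frac{6\theta^2}{1-\theta}\Big)+2\theta^2\log(1+1/\eta)\Big],\\
 \sigma_{\tau+T}&\le\frac{2(1+1/\eta)}K\exp\big((1+\eta)\kappa_2/\theta^2\big).
\end{align*}
Moreover $M\exp((1+\sqrt{\gamma M})^2)\le A_\eps\exp((1+\eta)\gamma M)$ for all $\gamma\ge1$. Insert these estimates in \eqref{eqExplicit}. Taking $\theta$ close to $0$ gives the first exponent in \eqref{eqMain}, and taking $\theta$ close to $1$ gives the second. Both choices depend only on $\eps$.
\end{proof}

\section{Proof of Theorem \ref{thmConverse}}
\label{secConverse}

We obtain $W$ as a limit of Dirichlet eigenfunctions, a classical construction described in \cite[Chapter 4]{Pinsky}. If $E$ is compact, $W=1$ works for large $b$. So let $E$ be non-compact.

\begin{proof}
Herbst's argument \cite[Proposition 5.4.1]{BGL} gives $\mu e^{\delta d_0^2}<\infty$ for $\delta=cC<1/C$. Put $b=C^{-1}\log\mu e^{\delta d_0^2}$ and $\phi=c\,d_0^2-b$. The entropy inequality and the LSI give
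\begin{equation}\label{eqForm}
 \mu(\phi f^2)\le C^{-1}\Ent(f^2)\le\cE[f]
\end{equation}
for compactly supported Lipschitz functions $f$.

{\bf Step 1}. Exhaust $E$ by smooth bounded domains $\Omega_j$ containing $x_0$. Let $\varphi_j\in C^2(\overline\Omega_j)$ be the principal Dirichlet eigenfunction,
\[
 \LL\varphi_j+\phi\varphi_j=-\lambda_j\varphi_j,\qquad\varphi_j>0\ \text{ in }\Omega_j,\qquad\varphi_j(x_0)=1,
\]
extended by zero. By invariance, $\mu(\LL F)=0$ for all $F\in C_c^2(E)$. Take $F=\chi(\varphi_j)$, where $\chi$ vanishes on $[0,\eps]$, $0\le\chi''\le2$, and $\chi''=2$ on $[2\eps,\infty)$. Letting $\eps\to0$ gives $\int_{\Omega_j}\varphi_j\LL\varphi_j\,\dd\mu=-\cE[\varphi_j]$. Therefore, by \eqref{eqForm},
\[
 \lambda_j\,\mu\varphi_j^2=\cE[\varphi_j]-\mu(\phi\varphi_j^2)\ge0.
\]

{\bf Step 2}. The numbers $\lambda_j$ decrease to some $\lambda\ge0$. By the elliptic Harnack inequality and the Schauder estimates, a subsequence of $\varphi_j$ converges locally in $C^2$ to a positive function $W$. It satisfies $\LL W=-(\phi+\lambda)W\le-\phi W$. By Lemma \ref{lemMin}, $W$ has a positive minimum. Dividing by this minimum gives \eqref{eqLya}.
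\end{proof}

\section{Proof of Theorem \ref{thmSym}}
\label{secSym}

In this section $\mu=e^{-V}\dd x$. Then \eqref{eqLya} implies \eqref{eqHardy} for bounded Lipschitz $f$, see \cite{CGW} or \cite[Lemma 2.1]{Liu}. We shall use the following localization theorem.

\begin{lemma}[{\cite[Theorem 1.2]{Kl}}]\label{lemNeedle}
Suppose that $\dim E\ge2$, $V$ is smooth and $\Ric+\Hess(V)\ge-1$. Let $\mu\varphi=0$ and $\mu(|\varphi|(1+d_0))<\infty$. Then there is a disintegration $\mu=\int\mu_I\,\pi(\dd I)$ such that, for $\pi$-almost every $I$, we have $\mu_I(\varphi)=0$ and one of the following holds. Either $\mu_I$ is carried by one point, or it is the image, under a unit speed minimizing geodesic, of a measure $e^{-U(t)}\dd t$ on an open interval with $U''\ge-1$.
\end{lemma}

The next lemma is the one-dimensional estimate we need.

\begin{lemma}\label{lemOneDim}
Let $R\ge1$, $0<m\le1$, $s_1=R$, and $R\le s_0\le\frac32R$ with $e^{s_0^2/2}\le e^{R^2/2}/m$. On an interval $J$, let $U''\ge-1$ and let $f$ be Lipschitz. Let $0\le p_0\le2$ and $0\le p_1\le1/m$ satisfy $\int_Jp_ie^{-U}\dd t=1$. Assume $f\le\frac13$ on $\{p_0>0\}$ and $f\ge\frac23$ on $\{p_1>0\}$. Then
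\[
 s_0+s_1-\int_J|t|(p_0+p_1)e^{-U}\dd t\le A\,\frac{e^{R^2/2}}{R^2m}\int_Jf'^2e^{-U}\dd t.
\]
\end{lemma}

\begin{proof}
Denote the left side by $2\delta$. We may assume $\delta>0$. For $i=0,1$ put
\[
 \alpha_i=s_i-\delta-\int_J|t|p_ie^{-U}\dd t,\qquad
 \rho_i(t)=(|t|+\alpha_i)_+,\qquad
 \Pi_i=\sup_Jp_ie^{-U-\rho_i^2/2}.
\]
Then $\alpha_0+\alpha_1=0$ and $0<s_i-\alpha_i\le s_0+s_1\le\frac52R$. Substituting $\xi=|t|+\alpha_i$, we get
\[
 \delta=\int_J(s_i-\alpha_i-|t|)p_ie^{-U}\dd t\le2\Pi_i\int_{\alpha_i}^{s_i}(s_i-\xi)e^{\xi_+^2/2}\dd\xi.
\]
The part $\xi<0$ of the last integral is at most $4R^2\le32e^{R^2/2}/R^2$. For $0\le\xi\le s_i$ we have $\xi^2\le s_i^2-s_i(s_i-\xi)$, so this part is at most $4e^{s_i^2/2}/s_i^2$. Thus $\delta\le72\,\Pi_ie^{s_i^2/2}/R^2$. By the upper bounds on $p_i$ and $s_0$, there are points $t_i\in J$ with $p_i(t_i)>0$ and
\[
 e^{U(t_i)+\rho_i^2(t_i)/2}\le Q:=\frac{200\,e^{R^2/2}}{\delta R^2m},\qquad i=0,1.
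\]

Since $|t_1-t_0|\le\rho_0(t_0)+\rho_1(t_1)$, there is $o\in\mathbb R$ with $|t_i-o|\le\rho_i(t_i)$ for both $i$. The convex function $U(t)+(t-o)^2/2$ is at most $\log Q$ at $t_0$ and $t_1$, hence also between them. The Cauchy-Schwarz inequality now gives
\[
 \frac19\le\big(f(t_1)-f(t_0)\big)^2\le Q\int_{\mathbb R}e^{-(t-o)^2/2}\dd t\int_Jf'^2e^{-U}\dd t,
\]
which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSym}]
{\bf Step 1}. We make some reductions, using only \eqref{eqCurv} and \eqref{eqHardy}. We may assume that $V$ is smooth. Indeed, $V$ can be approximated uniformly, together with its Hessian, by smooth functions. This changes $K$, $b$, $c$ and the best constant in \eqref{eqLSI} arbitrarily little, the last by the Holley-Stroock lemma. We may assume $\dim E\ge2$, by taking the product with a short circle.

It suffices to obtain, when $KR^2\ge1$, the constant
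\begin{equation}\label{eqReduced}
 C=A\Big(\frac Kc+\frac{e^{KR^2/2}}{K^{3/2}R}\Big).
\end{equation}
For if $KR^2<1$, we can increase $K$ to $K'=\max\{K,1/\ell\}$ and $R^2$ to $1/K'$, keeping $c$. Then \eqref{eqReduced} is at most $A(K/c+\ell)\le A\Theta$. Finally, we scale so that $K=1$ and $R\ge1$. Write $\Theta_1=1/c+e^{R^2/2}/R\ge1$.

{\bf Step 2}. Let $f$ be admissible and $a=\mu(f=1)$. Put
\[
 g=(3f-2)_+,\quad h=(1-3f)_+,\quad m=\mu g^2,\quad p_1=\frac{g^2}m,\quad p_0=\frac{h^2}{\mu h^2},\quad\lambda=\frac{\cE[f]}m.
\]
Then $a\le m\le\frac12\le\mu h^2$. By \eqref{eqHardy}, $\mu(d_0^2p_i)\le R^2+9\lambda/c$, and hence
\begin{equation}\label{eqFirstMoment}
 \mu\big(d_0(p_0+p_1)\big)\le2R+\frac{9\lambda}{cR}.
\end{equation}
Let $H=\min\{\log(1/m),R^2\}$, $s_1=R$ and $s_0=R+H/(2R)$. Since $s_0^2/2\le R^2/2+H$, these numbers meet the requirements of Lemma \ref{lemOneDim}.

Apply Lemma \ref{lemNeedle} to $\varphi=p_1-p_0$. We claim that, for almost every $I$,
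\begin{equation}\label{eqOnNeedle}
 (s_0+s_1)\,\mu_I(p_1)-\mu_I\big(d_0(p_0+p_1)\big)\le A\,\frac{e^{R^2/2}}{R^2m}\,\mu_I|\nabla f|^2.
\end{equation}
This is trivial if $\mu_I(p_1)=\mu_I(p_0)=0$, which includes the one-point case because $p_0p_1=0$. Otherwise we rescale $\mu_I$ so that both integrals equal $1$, and let $\gamma$ be the geodesic carrying it. As $\gamma$ is minimizing, the compact intervals $[t-d_0(\gamma(t)),\,t+d_0(\gamma(t))]$ intersect pairwise, so they have a common point. Taking this point as the origin, we have $|t|\le d_0(\gamma(t))$. Then \eqref{eqOnNeedle} follows from Lemma \ref{lemOneDim}.

Integrating \eqref{eqOnNeedle} against $\pi$ and using \eqref{eqFirstMoment} gives
\[
 \frac H{2R}-\frac{9\lambda}{cR}\le A\,\frac{e^{R^2/2}}{R^2}\,\lambda.
\]
Therefore
\begin{equation}\label{eqModerate}
 m\,\min\{\log(1/m),R^2\}\le A\,\Theta_1\cE[f].
\end{equation}

{\bf Step 3}. If $\log(1/m)\le R^2$, then $a\log\frac1a\le2m\log\frac1m\le A\Theta_1\cE[f]$. Otherwise we use the defective LSI of \cite{CGW}, whose derivation we recall. For $\mu u^2=1$, the HWI inequality \cite{OV,BoGL} states that $\Ent(u^2)\le2w\sqrt{\cE[u]}+\frac12w^2$, where $w$ is the quadratic Wasserstein distance between $u^2\mu$ and $\mu$. By \eqref{eqHardy}, $w^2\le4R^2+2\cE[u]/c$. So, for all bounded Lipschitz $u$,
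\[
 \Ent(u^2)\le(1+3/c)\,\cE[u]+6R^2\mu u^2.
\]
The entropy inequality, tested on $\log(1/a)\mathbf 1_{\{f=1\}}$, now yields
\[
 a\log\frac1a\le\Ent(g^2)+m\log2\le9(1+3/c)\,\cE[f]+7R^2m.
\]
By \eqref{eqModerate}, this is again at most $A\Theta_1\cE[f]$. Lemma \ref{lemCap} gives \eqref{eqReduced}.
\end{proof}

\section{Proof of Theorem \ref{thmSharp}}
\label{secSharp}

Two of our three examples rely on the following property of tails under the LSI.

\begin{lemma}\label{lemTail}
Assume \eqref{eqLSI}. Let $\varrho$ be $1$-Lipschitz and $F(s)=\mu(\varrho\ge s)$. If $s_1<s_2$ and $0<F(s_2)\le F(s_1)<1$, then
\[
 \log\frac{F(s_1)}{F(s_2)}\ge(s_2-s_1)\sqrt{\frac{\log(1/F(s_1))}{eC}}-1.
\]
\end{lemma}

\begin{proof}
Put $H=\log(1/F(s_1))$ and $w=\sqrt{eC/H}$. For $s\ge s_1$, apply \eqref{eqSupp} and \eqref{eqLSI} to $\min\{(\varrho-s)_+/w,1\}$. This gives $HF(s+w)\le CF(s)/w^2$, that is, $F(s+w)\le F(s)/e$. Iterate $\lfloor(s_2-s_1)/w\rfloor$ times.
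\end{proof}

\begin{proof}[Proof of \eqref{eqLowSym}]
Take $E=\mathbb R$, $x_0=0$ and $V$ even. Fix $R'\in(0,R)$. Let $u$ be smooth and even, with $u=0$ on $[0,R']$, $u'>0$ on $(R',\infty)$, and $u'=\sqrt c\,x$ for $x\ge R$. For $W=e^u$, condition \eqref{eqLya} reads
\[
 u''+u'^2+cx^2-b\le V'u'.
\]
The left side is negative on a neighbourhood of $[0,R']$, and it is at most $3cx^2$ for large $x$. On the remaining compact interval, $u'$ is bounded away from zero. Hence there is $N_0$ such that \eqref{eqLya} holds whenever
\begin{equation}\label{eqSteep}
 V'(x)\ge\max\{N_0,3\sqrt c\,x\}\quad\text{for all }x\ge R'.
\end{equation}
We use two families of potentials, depending on a large parameter $N$.

{\bf Step 1}. Let $0<R''<R'$ and $V=-Kx^2/2+N(|x|-R'')_+^3+\mathrm{const}$. Then $V''\ge-K$, and \eqref{eqSteep} holds for large $N$. The LSI implies the Poincar\'e inequality with constant $C/2$. Test it on an odd bounded Lipschitz function equal to $f(x)=\int_0^xe^{-Kt^2/2}\dd t$ on $[-R,R]$. Letting $N\to\infty$ and then $R''\uparrow R$, we get
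\[
 \mathbf C_{\rm sym}\ge\frac2{f(R)}\int_0^Rf^2e^{Kx^2/2}\dd x
 \ge\frac{f(R)}4\int_0^Re^{Kx^2/2}\dd x
 \ge\frac{R^2e^{KR^2/2}}{A(1+KR^2)^{3/2}}.
\]
Here we used $f\ge f(R)/2$ on $[R/2,R]$.

{\bf Step 2}. Let $\chi$ be smooth and non-decreasing, equal to $0$ near $0$ and to $1$ on $[R',\infty)$. For $x\ge0$ put
\[
 V'(x)=\chi(x)\sqrt{(N-Kx)_+^2+9cx^2},\qquad x_N=\frac N{K+\sqrt c}.
\]
Then $V''\ge-K$. Also $V'\ge\sqrt c\,x_N$ on $[R',\infty)$, so \eqref{eqSteep} holds for large $N$. Moreover, $V'\ge N/2$ on $[R',x_N/2]$ and $V'\le10\sqrt c\,x_N$ on $[x_N,3x_N]$.

Let $F(s)=\mu([s,\infty))$. We have $e^{-V(R')}\le1/R'$, and for large $N$ we have $F(x_N)\le e^{-V(x_N)}$ and $F(2x_N)\ge e^{-V(3x_N)}$. Therefore
\[
 \log\frac1{F(x_N)}\ge\frac{Nx_N}5,\qquad\log\frac{F(x_N)}{F(2x_N)}\le20\sqrt c\,x_N^2.
\]
Lemma \ref{lemTail} and the limit $N\to\infty$ give $\mathbf C_{\rm sym}\ge(K+\sqrt c)/(2000\,e\,c)$. Together with Step 1, this proves \eqref{eqLowSym}.
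\end{proof}

The last example is a rotating flow on a surface. Its inward drift is very weak on one circle, and this makes the log-Sobolev constant large. Once per revolution the flow crosses a sector with a strong inward drift, and this produces a good Lyapunov function. Large deviations avoid the sector, so the invariant measure does not benefit from it.

\begin{proof}[Proof of \eqref{eqLow}]
Let $0<\eps<\frac1{10}$. We shall show that, for all $b>0$ and all $c$ small enough in terms of $\eps$,
\begin{equation}\label{eqGoal}
 \mathbf C(1+\eps,b,c)\ge A^{-1}e^{(1-4\eps)/c}.
\end{equation}
By scaling, this gives $K\mathbf C\ge A^{-1}e^{(1-6\eps)\kappa_2}$ for large $\kappa_2$. By \eqref{eqLowSym}, we also have $\mathbf C\ge\ell/A$, and $K\mathbf C\ge A_\eps^{-1}e^{(1-\eps)\kappa_1}$ for $\kappa_1\ge1$. Since $K\ell=2\kappa_1+\sqrt{\kappa_2}$, these three bounds imply \eqref{eqLow} after renaming $\eps$.

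{\bf Step 1}. We define the diffusion. Put $T=(1-4\eps)/(2c)$ and $\delta=e^{3-T}$, with $c$ so small that $\delta\le\eps/6$. The further parameters are a small $\eta$ and large $\Lambda_1,\Lambda_2,\beta$, chosen in this order.

Let $h_0$ be smooth on $[0,\infty)$ and positive on $(0,\infty)$, with $h_0'\ge-1$, $h_0\ge\frac12$ on $[\eta/2,\eta]$, and
\[
 h_0(r)=\begin{cases}r/\eta,&0\le r\le\eta/2,\\1+\delta-r,&\eta\le r\le1,\\r,&r\ge1+\delta.\end{cases}
\]
Let $\chi$ be smooth and non-decreasing, equal to $0$ on $[0,\eta]$ and to $1$ on $[2\eta,\infty)$. Put $U(r)=\int_0^rh_0$ and $U_1(r)=\int_0^r\chi h_0$.

On the plane, take polar coordinates $(r,\vartheta)$ about $x_0$, with $\vartheta\in\mathbb R/T\mathbb Z$. Consider the metric $\mathsf g=\dd r^2+\psi^2(r)\dd\vartheta^2$, where $\psi$ is smooth and increasing, $\psi=2\pi r/T$ near $0$, and $\psi=\Lambda_2r$ for $r\ge\eta/2$. It is complete, and flat outside a compact set. Let $\omega(\vartheta)\ge0$ be smooth, supported in $[0,1]$, and equal to $1$ on $[\frac13,\frac23]$. Define
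\[
 h=h_0(r)+\Lambda_1\omega(\vartheta)\chi(2r)\,r,\qquad Z=\partial_\vartheta-h\,\partial_r.
\]
Our manifold is the plane with the metric $\beta\mathsf g$. From now on $\Delta$, $\nabla$ and norms refer to $\mathsf g$, so that $\LL=\beta^{-1}\Delta+Z$ and $d_0^2=\beta r^2$.

The field $\partial_\vartheta$ is Killing. Hence, in an orthonormal polar frame, the symmetric part of $\nabla Z$ has diagonal entries $-\partial_rh\le1$ and $-h\psi'/\psi\le0$, and off-diagonal entry $-\partial_\vartheta h/(2\psi)$. The last is at most $\eps/2$ in absolute value if $\Lambda_2$ is large. The curvature of $\beta\mathsf g$ is $O(1/\beta)$. So \eqref{eqCurv} holds with $K=1+\eps$ for large $\beta$.

{\bf Step 2}. We construct a Lyapunov function. Let $\alpha(\vartheta)\in[0,1-\eps]$ be smooth and $T$-periodic, with $\alpha'=-(1-2\eps)/T$ outside $[\frac13,\frac23]$. Put $\alpha_0=\eta^{3/2}$ and
\[
 u=\alpha_0U(r)+\alpha(\vartheta)U_1(r)\ge0.
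\]
For small $\eta$, the ratio $\partial_ru/h_0$ lies in $[\alpha_0,1-\alpha_0]$. Therefore
\begin{equation}\label{eqJ}
 J:=(\partial_ru)^2+Zu\le\alpha'U_1-\frac{\alpha_0}2h_0^2-\alpha_0\Lambda_1\omega\,\chi(2r)\,rh_0.
\end{equation}
Still for small $\eta$, we have
\begin{equation}\label{eqTwoRanges}
 \frac{\alpha_0}2h_0^2\ge r^2\ \text{ for }r\le\eta^{4/5},\qquad
 U_1\ge\frac{1-\eps}2\,r^2\ \text{ for }r\ge\eta^{4/5}.
\end{equation}
The first inequality follows from $h_0\ge\min\{r/\eta,\frac12\}$ in that range. For the second, note that $U_1\ge r/2-2\eta\ge(1-\eps/2)r/2$ on $[\eta^{4/5},1]$, and that $2U_1\ge r^2-\eps/2-3\delta\ge r^2-\eps$ for $r\ge1$.

Let $c'=(1-3\eps)/(2T)$, so that $c<c'<1$. For $\vartheta\notin[\frac13,\frac23]$, \eqref{eqJ} and \eqref{eqTwoRanges} give $J\le-c'r^2$. For $\vartheta\in[\frac13,\frac23]$ the same bound holds when $r\le\eta$, because $U_1=0$ there. It holds when $r\ge\eta$ if $\Lambda_1$ is large, because $U_1/(rh_0)$ and $r/h_0$ are bounded.

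Next, $(\partial_\vartheta u)^2/\psi^2=O(r^2/\Lambda_2^2)$. So for large $\Lambda_2$ we have $|\nabla u|^2+Zu\le-c''r^2$ with some $c''>c$. Finally, $\Delta u$ is bounded, and near $x_0$ it equals $2\sqrt\eta$, which is at most $b$ for small $\eta$. Hence $W=e^{\beta u}$ satisfies, for large $\beta$,
\[
 \frac{\LL W}W=\Delta u+\beta\big(|\nabla u|^2+Zu\big)\le b-c\beta r^2.
\]
This is \eqref{eqLya}. The invariant measure $\mu_\beta$ therefore satisfies the LSI with the constant $\mathbf C=\mathbf C(1+\eps,b,c)$, which is finite by Theorem \ref{thmMain}.

{\bf Step 3}. We estimate the tails of $\mu_\beta$ as $\beta\to\infty$. For $0<\lambda<1$ and $G=e^{\lambda\beta U}$, the inequality $h\ge h_0$ gives
\[
 \LL G\le\big(\lambda\Delta U-\beta\lambda(1-\lambda)h_0^2\big)G.
\]
The functions $\Delta U$ and $U/h_0^2$ are bounded. So $\LL G\le-G+M_\lambda$ with $M_\lambda$ independent of $\beta$. As in Lemma \ref{lemW}, $\mu_\beta G\le M_\lambda$. Letting $\lambda\uparrow1$, we get
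\begin{equation}\label{eqUpperLD}
 \limsup_{\beta\to\infty}\beta^{-1}\log\mu_\beta(r\ge\rho)\le-U(\rho),\qquad\rho>0.
\end{equation}
In particular, $\mu_\beta$ concentrates at $x_0$.

For a lower bound we use the Freidlin-Wentzell theorem \cite[Chapter 5]{FW}. If the starting point tends to $\gamma(0)$, then the probability of staying in a fixed tube around a path $\gamma$ is at least $\exp(-\beta(I(\gamma)+o(1)))$, where $I(\gamma)=\frac14\int|\dot\gamma-Z|^2\dd t$.

Let $\gamma$ first move along a ray, in unit time, from $x_0$ to a point at a small radius $\rho$. This costs $O(\rho^2)$. Then let it follow $\dot r=h_0(r)$, $\dot\vartheta=1$, and stop just after $r=1$. We choose the ray so that $\vartheta=1$ when $r=\eta/2$. From that moment, the time needed to reach $r=1$ is at most $\eta+\log(2/\delta)<T-1$. Thus $h=h_0$ along this part of the path, and its cost is $\int h_0^2\,\dd t=\int h_0\,\dd r$. So $I(\gamma)$ can be made arbitrarily close to $U(1)$. Since $\mu_\beta$ is invariant and concentrates at $x_0$,
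\begin{equation}\label{eqLowerLD}
 \liminf_{\beta\to\infty}\beta^{-1}\log\mu_\beta(r\ge1)\ge-U(1).
\end{equation}

Now apply Lemma \ref{lemTail} to $\varrho=d_0$, $s_1=(1-\delta)\sqrt\beta$ and $s_2=\sqrt\beta$. Dividing by $\beta$ and using \eqref{eqUpperLD} and \eqref{eqLowerLD}, we obtain
\[
 U(1)\ge U(1-\delta)+\delta\sqrt{\frac{U(1-\delta)}{e\,\mathbf C}}.
\]
Since $U(1)-U(1-\delta)\le2\delta^2$ and $U(1-\delta)\ge\frac14$, it follows that $\mathbf C\ge1/(16e\delta^2)=e^{2T-7}/16$. This is \eqref{eqGoal}.
\end{proof}

\end{document}
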